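\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\gtn}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{Optimal approximation on the L\'evy space with random time nets and square integrable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the stochastic integral in the Galtchouk-Kunita-Watanabe decomposition of $f(X_1)$ by sums along stopping times. Here $X$ is a pure jump L\'evy process whose small jumps are of stable type, with Blumenthal-Getoor index $\beta$. For deterministic nets with $n$ points the rate depends on Malliavin fractional smoothness and is at best $n^{-1/2}$. We show that $n$ stopping times on average give the error $Cn^{-1/(\beta\vee1)}\|f(X_1)\|_{L_2}$ for every $f$, without any smoothness. For every square integrable $f(X_1)$ we also compute the limit of the rescaled optimal error, with a constant in closed form.
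\smallskip

\noindent Keywords: L\'evy process, Malliavin calculus, approximation of stochastic integrals, optimal stopping\\
AMS Subject Classification: 60G51, 60H05, 60H07, 60G40
\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process without Brownian part and with L\'evy measure $\nu$. Assume that $Y=X$ or $Y=e^X$ is a square integrable martingale. Every $f(X_1)\in L_2(\PP)$ has an orthogonal decomposition
\begin{equation}\label{eq:GKW}
 f(X_1)=\EE f(X_1)+\int_0^1\vartheta_t\,\ud Y_t+\mathcal E .
\end{equation}
We ask how well the integral can be reproduced if the integrand may be chosen only $n$ times. Thus we study
\[
 a_n(f)=\inf\Big\|\int_0^1\vartheta_t\,\ud Y_t-\sum_{k\ge0}v_k(Y_{\tau_{k+1}}-Y_{\tau_k})\Big\|_{L_2(\PP)},
\]
where the $\tau_k$ are stopping times, $v_k$ is known at time $\tau_k$, and the expected number of terms is at most $n$ (see Section \ref{sec:nets}).

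For deterministic $\tau_k$ the answer is expressed by Malliavin fractional smoothness \cite{GGL}. This led Laukkarinen \cite{L} to determine the smoothness of $f(X_1)$ for H\"older continuous and $BV$ functions in terms of the Blumenthal-Getoor index
\[
 \beta=\inf\{\xi\ge0:m_\xi<\infty\},\qquad m_\xi=\int_\RR(|x|^\xi\wedge1)\,\nu(\ud x).
\]
We show that for stopping times the index alone sets the rate, and the smoothness of $f$ drops out.

Our assumptions, given in Section \ref{sec:ass}, concern only the small jumps. They cover the CGMY, normal inverse Gaussian and Meixner processes, and $\nu$ need not have a density. The variance gamma process is covered in Remark \ref{rmk:VG}. In Theorem \ref{th:rate} we prove that
\[
 a_n(f)\le C\,n^{-1/(\beta\vee1)}\,\|f(X_1)\|_{L_2(\PP)}\qquad\text{for all $f$ and all }n\ge1 .
\]
In Theorem \ref{th:limit} we prove that $n^{1/(\beta\vee 1)}a_n(f)$ converges for every $f(X_1)\in L_2(\PP)$, and we identify the limit. To give two examples, let $Y=X$, $\EE X_1^2=1$ and $\vartheta_t=u(t,X_{t-})$. If $\nu(\ud x)\sim c_0|x|^{-1-\beta}\ud x$ near zero and $1<\beta<2$, then
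\[
 \lim_{n\to\infty}n^{\frac1\beta}a_n(f)=\sqrt{\tfrac{\beta}{(\beta+1)(\beta+2)}}\,
 \Big(\tfrac{\pi c_0}{\sin(\pi\beta/2)}\Big)^{\frac1\beta}
 \Big(\EE\int_0^1|\partial_xu(t,X_t)|^{\frac{2\beta}{2+\beta}}\ud t\Big)^{\frac{2+\beta}{2\beta}} .
\]
If $\beta<1$, then
\[
 \lim_{n\to\infty}n\,a_n(f)=\frac1{\sqrt{12}}
 \Big(\EE\int_0^1\Big|\int_\RR\big(u(t,X_t+x)-u(t,X_t)\big)\nu(\ud x)\Big|^{\frac23}\ud t\Big)^{\frac32}.
\]
For $\beta\ge1$ the limit is positive unless $\vartheta$ is constant. Randomness of the net is essential: in Remark \ref{rmk:det} we give processes satisfying our assumptions for which the worst error of the best deterministic net, over the unit ball of $L_2$, does not tend to zero. For arbitrary $\nu$, Theorem \ref{th:HBV} gives upper bounds for H\"older continuous and $BV$ functions.

The proof of Theorem \ref{th:rate} rests on the fact that the expected number of stopping times is controlled by $L_p$-norms of the Malliavin derivative of the integrand with $p<2$. In these norms the projection in \eqref{eq:GKW} gains a power of $1-t$, because the increments of $X$ are exchangeable. The proof of Theorem \ref{th:limit} reduces to an optimal stopping problem for a stable process, which we solve in Section \ref{sec:stable}.

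We do not treat processes with a Brownian part, or the case $\beta=1$ with unbalanced small jumps. The number of stopping times is always constrained in the mean.

\subsection{Motivation and earlier work}

In finance, $\vartheta$ is the quadratic hedge of the option $f(X_1)$, and $a_n(f)$ is the least additional error caused by trading $n$ times on average.

For the Brownian motion, S. Geiss and Hujo \cite{GH} connected the rate for deterministic nets with fractional smoothness, and Hujo \cite{H} showed that without smoothness the convergence can be arbitrarily slow. C. Geiss and S. Geiss \cite{GG} proved that random nets do not improve on $n^{-1/2}$. Sharp constants for continuous processes were found by Fukasawa \cite{F}. Cai, Rosenbaum and Tankov \cite{CRT} related such bounds to ergodic control of the Brownian motion.

For L\'evy processes, deterministic nets are treated in \cite{BT,GGL}, and the best rate is again $n^{-1/2}$. The closest works to ours are the following two. Rosenbaum and Tankov \cite{RT} discovered the rate $n^{-1/\beta}$ for $1<\beta<2$. They impose regularity assumptions on the integrand and optimize within a class of Riemann sums along exit times. Thuan \cite{T} uses a scheme with jump corrections and a stronger, weighted BMO norm. For Lipschitz pay-offs and $1<\beta<2$ he obtains $n^{-1/\beta}$. For bounded pay-offs, such as the binary option, he obtains
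\[
 n^{-1}\ \ (\beta<1),\qquad n^{-1}\log n\ \ (\beta=1),\qquad
 n^{-\frac1\beta\left[1-\frac1\beta(\beta-1)^2\right]+\varepsilon}\ \ (\beta>1),
\]
and he does not consider lower bounds. Theorems \ref{th:rate} and \ref{th:limit} give the optimal $L_2$-rate and constant among all nets and all positions $v_k$, for all square integrable pay-offs.

\section{Preliminaries}

Let $N$ be the Poisson random measure of $X$, $\tilde N$ the compensated measure and $(\ftn_t)$ the augmented natural filtration. We write $P_sv(z)=\EE v(z+X_s)$ and $\|\cdot\|_p=\|\cdot\|_{L_p(\PP)}$. The deterministic process $t\mapsto t$ is denoted by $\iota$, and $\pv\int$ stands for $\lim_{r\to0}\int_{|x|>r}$. Unless stated otherwise, constants $c,C>0$ depend only on the model and on fixed exponents.

\subsection{The Galtchouk-Kunita-Watanabe decomposition}

We treat both models at once by letting
\[
 \rho=0,\ j(x)=x\quad\text{if }Y=X,\qquad\qquad \rho=1,\ j(x)=e^x-1\quad\text{if }Y=e^X .
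\]
Put $S_t=e^{\rho X_t}$, $\kappa=\int j^2\ud\nu\in(0,\infty)$ and $L_t=\iint_{(0,t]\times\RR}j\,\ud\tilde N$. Then $\ud Y_t=S_{t-}\ud L_t$.

Let $C_b^\infty$ be the space of smooth functions which are bounded together with all derivatives. It is dense in $L_2(\PP_{X_1})$. For $f\in C_b^\infty$ define
\[
 f_0=\frac1\kappa\int_\RR\big(f(\cdot+x)-f\big)j(x)\nu(\ud x),\qquad u(t,\cdot)=P_{1-t}f_0,\qquad\varphi_t=u(t,X_t).
\]
The function $u$ and all its derivatives are bounded on $[0,1]\times\RR$. Applying It\^o's formula to $P_{1-t}f(X_t)$ and projecting onto integrals with respect to $L$ gives $\vartheta=\varphi/S$ almost everywhere. Moreover,
\[
 \varphi_t=\varphi_0+\iint_{(0,t]\times\RR}\Delta_{s-}(x)\tilde N(\ud s,\ud x),\qquad
 \Delta_t(x):=u(t,X_t+x)-u(t,X_t).
\]
In the notation of \cite{L}, $\Delta_t(x)/x$ is the Malliavin derivative of $\varphi_t$. By It\^o's isometry, $\EE[f(z+X_s)L_s]=\kappa sP_sf_0(z)$. Hence for $0<s\le1-t$,
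\begin{equation}\label{eq:Q}
 u(t,\cdot)=Q_sP_{1-t-s}f,\qquad\text{where}\quad Q_sv(z):=\frac1{\kappa s}\EE[v(z+X_s)L_s].
\end{equation}

\subsection{Random time nets}\label{sec:nets}

A \emph{strategy} is a process $H=\sum_{k\ge0}v_k\one_{[\tau_k,\tau_{k+1})}$ with stopping times $0=\tau_0\le\tau_1\le\dots\le1$ and $\ftn_{\tau_k}$-measurable $v_k$, such that $\#H:=|\{k:\tau_k<1\}|$ is finite a.s. In view of It\^o's isometry we define, for real $n\ge1$,
\[
 a_n(f)^2=\inf\Big\{\kappa\,\EE\int_0^1S_t^2(\vartheta_t-H_t)^2\ud t:\ \EE\#H\le n\Big\}.
\]
Since \eqref{eq:GKW} is orthogonal,
\begin{equation}\label{eq:cont}
 |a_n(f)-a_n(h)|\le\|f(X_1)-h(X_1)\|_2 .
\end{equation}
For $\lambda>0$ and any measurable process $\zeta$ we also use the functional
\[
 K_\lambda(\zeta)=\inf_H\EE\Big[\int_0^1S_t^2(\zeta_t-H_t)^2\ud t+\lambda\#H\Big].
\]
We have $K_\lambda(-\zeta)=K_\lambda(\zeta)$. Adding two strategies and merging their nets shows that
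\begin{equation}\label{eq:subadd}
 K_\lambda(\zeta+\zeta')^{1/2}\le K_\lambda(\zeta)^{1/2}+K_\lambda(\zeta')^{1/2}.
\end{equation}

\subsection{Assumptions about the L\'evy measure}\label{sec:ass}

We use the following conditions, where $0<\beta<2$.
\begin{enumerate}[label=(\textbf{A\arabic*})]
 \item $cr^{2-\beta}\le\int_{|x|\le r}x^2\nu(\ud x)\le Cr^{2-\beta}$ for $0<r\le1$.\label{A1}
 \item If $\beta=1$, then $\pv\int_{|x|\le1}x\,\nu(\ud x)$ exists in $\RR$.\label{A2}
 \item If $\beta\ge1$, then the limits $c_\pm=\lim_{r\to0}r^\beta\nu(\{\pm x>r\})$ exist.\label{A3}
\end{enumerate}
Under \ref{A1} the Blumenthal-Getoor index is $\beta$, and $\nu(\{|x|>r\})\le Cr^{-\beta}$ for $r\le1$. We put
\[
 \gamma=\beta\vee1,\qquad q=\frac{2\gamma}{2+\gamma}\in\big[\tfrac23,1\big).
\]
Under \ref{A1}--\ref{A3} the convergence criterion for L\'evy processes \cite[Theorems 15.14 and 15.17]{K} shows that, in law as $h\to0$,
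\begin{equation}\label{eq:zoom}
 h^{-1/\gamma}X_{h\cdot}\to\begin{cases}Z,&\beta>1,\\ Z+b_0\iota,&\beta\le1,\end{cases}
 \qquad\text{where }b_0=-\pv\int j\,\ud\nu .
\end{equation}
Here $Z=0$ for $\beta<1$. For $\beta\geq1$ the L\'evy measure of $Z$ has the tails $c_\pm r^{-\beta}$, with $c_++c_->0$. The process $Z$ is strictly stable for $\beta>1$. For $\beta=1$ condition \ref{A2} forces $c_+=c_-$, and $Z$ is a symmetric Cauchy process.

\section{Square integrable functionals and the rate of approximation}

\begin{thm}\label{th:rate}
Assume \ref{A1} and \ref{A2}. There is a constant $C$ such that
\[
 a_n(f)\le Cn^{-1/\gamma}\|f(X_1)\|_2
\]
for all $f(X_1)\in L_2(\PP)$ and all $n\ge1$.
\end{thm}

The proof is given after Lemma \ref{lem:der}.

\subsection{The number of stopping times}

For $\delta\in L_2(\nu)$ let $\Xi(\delta)=\int(1-e^{i\delta}+i\delta)\,\ud\nu$. We have
\[
 \Xi(\delta+\delta')=\Xi(\delta)+\Xi(\delta')-\int(1-e^{i\delta})(1-e^{i\delta'})\,\ud\nu
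\]
and $\int|1-e^{i\delta}|^2\ud\nu=2\operatorname{Re}\Xi(\delta)$. This gives the first of the inequalities
\begin{equation}\label{eq:Xi}
 |\Xi(\delta+\delta')|\le2|\Xi(\delta)|+2|\Xi(\delta')|,\qquad |1-e^{iz}+iz|\le2|z|^p\quad(1\le p\le2).
\end{equation}
The next lemma needs no assumption on the small jumps.

\begin{lem}\label{lem:count}
Let $1\le\xi<2$, $0<\eta<1$, and let $f\in C_b^\infty$ with $\|f(X_1)\|_2\le1$. Assume that for all $y\in\RR$ and $t\in[0,1)$,
\[
 |\Xi(yj)|\le C_0|y|^\xi,\qquad
 \EE|\Xi(y\Delta_t)|+\EE|y\varphi_t|^\xi\le\frac{C_0}{1-t}\big(|y|(1-t)^{\eta-\frac12}\big)^\xi .
\]
Then $a_n(f)\le Cn^{-1/\xi}$, where $C$ depends only on $C_0,\xi,\eta$ and $\kappa$.
\end{lem}

\begin{proof}
Let $\varepsilon\in(0,1]$ and consider the increasing function $\varepsilon(t)=\varepsilon(1-t)^{(\eta-1)/2}$. Given $\tau_k<1$, put
\[
 v_k=\frac{\varphi_{\tau_k}}{S_{\tau_k}},\qquad R_t=\varphi_t-v_kS_t,\qquad
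 \tau_{k+1}=\inf\{t\in(\tau_k,1):|R_t|\ge\varepsilon(t)\}\wedge1 .
\]
On $(\tau_k,\tau_{k+1}]$ we have $|R_{t-}|\le\varepsilon(t)$ and $\ud R_t=\int\delta_t(x)\tilde N(\ud t,\ud x)$, where
\[
 \delta_t=\Delta_{t-}-\rho(\varphi_{t-}-R_{t-})j .
\]

Let $\mu$ be the standard normal law and $V(y)=1-e^{-y^2/2}=\int(1-e^{izy})\mu(\ud z)$. Apply It\^o's formula to $V(R_t/\varepsilon(t))$ between $\tau_k\wedge T$ and $\tau_{k+1}\wedge T$, where $T<1$. The martingale part has mean zero, since $\delta_t$ is bounded in $L_2(\nu)$ for $t\le T$. The term with $\varepsilon'(t)$ is nonpositive, since $yV'(y)\ge0$. The remaining drift is
\[
 \int e^{izR_{t-}/\varepsilon(t)}\,\Xi\big(z\delta_t/\varepsilon(t)\big)\mu(\ud z),
\]
and by \eqref{eq:Xi},
\[
 \big|\Xi\big(z\delta_t/\varepsilon(t)\big)\big|\le2\big|\Xi\big(z\Delta_{t-}/\varepsilon(t)\big)\big|+C|z|^\xi\big(|\varphi_{t-}/\varepsilon(t)|^\xi+1\big).
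\]
The nonnegative process $V(R_t/\varepsilon(t))$ starts from $0$ at $\tau_k$, and it is at least $V(1)$ at $\tau_{k+1}$ if $\tau_{k+1}\le T$. Summing over $k$ and letting $T\to1$ we get
\[
 V(1)\,\EE\big|\{k\ge1:\tau_k<1\}\big|\le C\int_0^1\big(\varepsilon^{-\xi}(1-t)^{\xi\eta/2-1}+1\big)\ud t\le C\varepsilon^{-\xi}.
\]
So we have constructed a strategy with $\EE\#H\le C\varepsilon^{-\xi}$. Its squared error is at most $\kappa\int_0^1\varepsilon(t)^2\ud t=\kappa\varepsilon^2/\eta$. This proves the claim for large $n$. For the other $n$ use $a_n(f)\le1$.
\end{proof}

\subsection{Estimates for the Malliavin derivative}

From $L_2$ to $L_2$ the natural bound for $Q_s$ is $s^{-1/2}$. With values in $L_p$, $p<2$, there is a better one.

\begin{lem}\label{lem:gain}
Let $1<p<2$, $m_p<\infty$ and $\eta=(\frac2p-1)(\frac1p-\frac12)$. For bounded Borel functions $v$ and $0<s\le\frac12$,
\[
 \|Q_sv(X_{1-2s})\|_p\le Cs^{\eta-1/2}\|v(X_{1-s})\|_2 .
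\]
\end{lem}

\begin{proof}
Let $F=v(X_{1-s})$ and
\[
 G=Q_sv(X_{1-2s})=\frac{1}{\kappa s}\EE[F(L_{1-s}-L_{1-2s})\,|\,\ftn_{1-2s}].
\]
The conditional Cauchy-Schwarz inequality gives $\|G\|_2\le(\kappa s)^{-1/2}\|F\|_2$.

Let $m=\lfloor(1-s)/s\rfloor$, so that $\frac14\le ms\le1$. Let $I_1,\dots,I_m$ be the increments of $L$ over disjoint intervals of length $s$ in $[0,1-s]$. As $(X,L)$ is a L\'evy process, each $(F,I_k)$ has the law of $(F,L_{1-s}-L_{1-2s})$. Therefore
\[
 \|G\|_1\le\frac1{\kappa sm}\EE\Big[|F|\sum_{k=1}^m|I_k|\Big]
 \le\frac4\kappa\|F\|_2\big(m\,\EE|L_s|+\sqrt{m\kappa s}\big).
\]
The Burkholder-Davis-Gundy inequality gives $\EE|L_s|^p\le Cs\int|j|^p\ud\nu\le Cs$, so that $\|G\|_1\le Cs^{1/p-1}\|F\|_2$. Now use $\|G\|_p\le\|G\|_1^{2/p-1}\|G\|_2^{2-2/p}$.
\end{proof}

A shift of $f$ need not be square integrable. For this reason the following bounds involve only the points $z$ and $z+x$, and a power of $|f|$ below $2$. They are proved in the Appendix.

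\begin{lem}\label{lem:kernel}
Let $f$ be bounded and Borel, $0<s\le1$, $U=P_sf$ and $W=(P_s|f|^{3/2})^{2/3}$. Write $W_x=W+W(\cdot+x)$.
\begin{enumerate}
 \item[(a)] If $\nu(A)<\infty$, then $\int_AW_x^2\,\nu(\ud x)\le C(\nu(A)+s^{-1})P_s(f^2)$.
 \item[(b)] Assume \ref{A1} and let $r=s^{1/\beta}$. Then $U\in C_b^\infty$, $|U'|\le CW/r$ and
 \begin{align*}
  |U(\cdot+x)-U|&\le C\big(1\wedge|x|/r\big)W_x,\\
  |U(\cdot+x)-U-xU'|&\le C(|x|/r)^{10/9}W_x .
 \end{align*}
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:der}
Assume \ref{A1} and \ref{A2}. Fix $p\in(\gamma,2)$ and $\eta$ as in Lemma \ref{lem:gain}. Let $f\in C_b^\infty$ with $\|f(X_1)\|_2\le1$. For $t=1-2s\in[0,1)$ put $r=s^{1/\beta}$ and $\omega=s^{\eta-1/2}$. Then
\begin{enumerate}
 \item[(a)] $\|\varphi_t\|_p\le C\omega$ and $\|\partial_xu(t,X_t)\|_p\le C\omega/r$,
 \item[(b)] $\EE|\Xi(y\Delta_t)|\le Cs^{-1}(|y|\omega)^\gamma$ and $|\Xi(yj)|\le C|y|^\gamma$ for all $y\in\RR$,
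 \item[(c)] $\EE\,|\pv\int\Delta_t\,\ud\nu|\le C\omega/s$ if $\beta\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Q} we have $u(t,\cdot)=Q_sU$ with $U=P_sf$, and $Q_s$ commutes with shifts and derivatives. Also $|U|\le W$, $W^2\le P_s(f^2)$ and $\EE P_s(f^2)(X_{1-s})\le1$. So (a) follows from Lemmas \ref{lem:gain} and \ref{lem:kernel}.

Let $A_0=\{|x|>r\}$ and $A_k=\{2^{-k}r<|x|\le2^{1-k}r\}$ for $k\ge1$. Then $\nu(A_k)+s^{-1}\le C2^{k\beta}/s$. For $\xi\in\{1,p\}$, the same two lemmas and H\"older's inequality give
\begin{align}
 \int_{A_k}\EE|\Delta_t(x)|^\xi\nu(\ud x)
 &\le C(2^{-k}\omega)^\xi\,\nu(A_k)^{1-\frac\xi2}\Big(\int_{A_k}\|W_x(X_{1-s})\|_2^2\,\nu(\ud x)\Big)^{\frac\xi2}\nonumber\\
 &\le Cs^{-1}2^{k\beta}(2^{-k}\omega)^\xi.\label{eq:annulus}
\end{align}

\emph{Case $\beta>1$.} By \eqref{eq:Xi} and \eqref{eq:annulus},
\[
 \EE|\Xi(y\Delta_t)|\le\frac Cs\sum_{k\ge0}2^{k\beta}\min\big\{2^{-k}|y|\omega,\,(2^{-k}|y|\omega)^p\big\}\le\frac Cs(|y|\omega)^\beta,
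\]
because $1<\beta<p$. The bound for $\Xi(yj)$ follows from \eqref{eq:Xi}, since $\nu(\{|j|>z\})\le Cz^{-\beta}$ for all $z>0$.

\emph{Case $\beta<1$.} Summing \eqref{eq:annulus} with $\xi=1$ gives $\int\EE|\Delta_t|\,\ud\nu\le C\omega/s$. Also $j\in L_1(\nu)$. This proves (b) and (c).

\emph{Case $\beta=1$.} Let $j_r(x)=x\one_{\{|x|\le r\}}$. By \ref{A2} the integrals of $x$ over the sets $\{r'<|x|\le r\}$ are bounded uniformly in $0<r'<r\le 1$. Splitting the integral at $|x|=1/|y|$ and using \ref{A1}, we get $|\Xi(yj_r)|\le C|y|$ uniformly in $r\le1$. As $j-j_1\in L_1(\nu)$, the bound for $\Xi(yj)$ follows.

Write $\Delta_t=\partial_xu(t,X_t)j_r+\tilde\Delta_t$. By the last inequality of Lemma \ref{lem:kernel}, estimate \eqref{eq:annulus} holds for $\tilde\Delta_t$ with $2^{-10k/9}\omega$ in place of $2^{-k}\omega$. Hence $\int\EE|\tilde\Delta_t|\,\ud\nu\le C\omega/s$. Since $r=s$, assertions (b) and (c) follow from this, (a) and \eqref{eq:Xi}.
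\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For $f\in C_b^\infty$ use homogeneity, Lemma \ref{lem:der} and Lemma \ref{lem:count} with $\xi=\gamma$. The general case follows from \eqref{eq:cont} by density.
\end{proof}

\begin{rmk}\label{rmk:det}
Deterministic nets admit no such theorem, with any rate. Let $Y=X$, and let $\nu$ have bounded support whose largest point is a positive atom. This is compatible with \ref{A1}--\ref{A3}. For $a,b>0$ put
\[
 f_a(x)=\frac{e^{ax}}{\|e^{aX_1}\|_2},\qquad \langle a,b\rangle=\int(e^{ax}-1)(e^{bx}-1)\nu(\ud x)\ge0,\qquad v_a=\langle a,a\rangle .
\]
The integrand of $f_a$ is $k_aM^a$, where $M^a_t=\EE[f_a(X_1)|\ftn_t]$ and $k_a=\kappa^{-1}\int x(e^{ax}-1)\nu(\ud x)>0$. The function
\[
 t\mapsto\EE[M_t^aM_t^b]=\exp\big(t\langle a,b\rangle-(v_a+v_b)/2\big)
\]
is increasing, and its value at $t=1$ tends to $0$ as $b\to\infty$. Because of the atom, $k_a^2/v_a$ has a positive limit as $a\to\infty$.

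Given an integer $n$, choose $2n$ large values of $a$ so far apart that the intervals $J_a=(1-2/v_a,1-1/v_a)$ are disjoint and $f=(2n)^{-1/2}\sum_af_a$ satisfies $\|f(X_1)\|_2\le2$. A deterministic net with $n$ points misses at least $n$ of these intervals. Since $\vartheta$ is a martingale, each missed interval adds at least
\[
 \kappa\int_{J_a}\big(\EE\vartheta_t^2-\EE\vartheta_{\inf J_a}^2\big)\ud t\ge\frac{\kappa k_a^2}{2nv_a}(e^{-1}-2e^{-2})
\]
to the squared error. So the error is bounded below independently of $n$ and of the net.
\end{rmk}

\section{H\"older continuous functions and functions of bounded variation}

For the function classes of \cite{L}, moment conditions on $\nu$ suffice for an upper bound. We write $C_b^\alpha$ for the bounded $\alpha$-H\"older continuous functions. The norms of $C_b^\alpha$ and $BV$ are taken to dominate the supremum norm.

\begin{thm}\label{th:HBV}
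None of \ref{A1}--\ref{A3} is assumed here.
\begin{enumerate}
 \item[(a)] If $0<\alpha\le1\le\xi<2$ and $m_{\alpha\xi}<\infty$, then $a_n(f)\le Cn^{-1/\xi}\|f\|_{C_b^\alpha}$.
 \item[(b)] If $X_1$ has a bounded density and $m_1<\infty$, then $a_n(f)\le Cn^{-1}\|f\|_{BV}$.
\end{enumerate}
\end{thm}

\begin{proof}
By mollification and \eqref{eq:cont} we may assume that $f\in C_b^\infty$ has norm at most one. We check the assumptions of Lemma \ref{lem:count} by means of \eqref{eq:Xi}.

(a) We have $j\in L_\xi(\nu)$, so that $\EE|L_s|\le Cs^{1/\xi}$. Thus $u(t,\cdot)=Q_{1-t}f$ has $C_b^\alpha$-norm at most $C(1-t)^{1/\xi-1}$. It follows that
\[
 |\varphi_t|^\xi+\int|\Delta_t|^\xi\ud\nu\le C(1+m_{\alpha\xi})(1-t)^{1-\xi},
\]
and we may take $\eta=1/\xi-1/2$.

(b) Now $j\in L_1(\nu)$, so that $\|f_0\|_{BV}\le C$. Hence $|\varphi_t|\le C$ and
\[
 \EE|\Delta_t(x)|\le\EE|f_0(X_1+x)-f_0(X_1)|\le C(|x|\wedge1).
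\]
Take $\xi=1$ and $\eta=1/2$.
\end{proof}

\section{Sharpness of the rate and the exact constant}

A strictly stable process $T$ of index $\gamma\in[1,2)$ satisfies
\[
 \EE e^{izT_1}=\exp\big(-\Lambda(-iz)^{\gamma_+}(iz)^{\gamma_-}\big),\qquad\Lambda\ge0,\quad\gamma_\pm\in[0,1],\quad\gamma_++\gamma_-=\gamma .
\]
For $\gamma=1$ this comprises the Cauchy processes with drift and the pure drifts. With $x_0=(\gamma_+-\gamma_-)/(2+\gamma)$ we define
\begin{equation}\label{eq:c}
 \cc(T)=\Big(\frac{\gamma(1-x_0^2)}{(1+\gamma)(2+\gamma)}\Big)^{\frac12}
 \Big(\frac{\Lambda\,\Gamma(1+\gamma)}{(1+x_0)^{\gamma_+}(1-x_0)^{\gamma_-}}\Big)^{\frac1\gamma}.
\end{equation}
Note that $\cc(yT)=|y|\cc(T)$ and $\cc(\iota)=1/\sqrt{12}$. For $f\in C_b^\infty$ put
\begin{equation}\label{eq:gd}
 g_t=\one_{\{\beta\ge1\}}(\partial_xu-\rho u)(t,X_t),\qquad
 d_t=-\one_{\{\beta\le1\}}\,\pv\int\big(\Delta_t-\rho\varphi_tj\big)\ud\nu .
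\end{equation}

\begin{thm}\label{th:limit}
Assume \ref{A1}--\ref{A3}, and let $Z$ be the process in \eqref{eq:zoom}.
\begin{enumerate}
 \item[(a)] The map $f\mapsto(g,d)$ extends to a continuous linear map from $L_2(\PP_{X_1})$ to $L_q(\ud t\otimes\PP;\RR^2)$.
 \item[(b)] For every $f(X_1)\in L_2(\PP)$,
 \[
  \lim_{n\to\infty}n^{1/\gamma}a_n(f)=\sqrt\kappa\,\Big(\EE\int_0^1\cc(g_tZ+d_t\iota)^q\,\ud t\Big)^{1/q},
 \]
 where $g_t$ and $d_t$ enter $\cc$ as fixed parameters.
 \item[(c)] The functions $f$ for which the limit vanishes form a proper closed subspace of $L_2(\PP_{X_1})$. If $\beta\ge1$, they are exactly those for which $\vartheta$ is constant.
\end{enumerate}
\end{thm}

For bounded Borel functions $f$ the extension in (a) is still given by \eqref{eq:gd}, as one sees by mollifying $f$ and using \eqref{eq:density} below. The theorem is proved in Section \ref{sec:proof}.

\subsection{Approximation of a L\'evy process by step functions}

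For a real L\'evy process $T$ and $\lambda>0$ let
\[
 \Psi_\lambda(T)=\inf_{\tau,v}\frac{\lambda+\EE\int_0^\tau(T_t-v)^2\ud t}{\EE\tau}.
\]
The infimum is over $v\in\RR$ and bounded stopping times $\tau$ of the natural filtration of $T$ with $\EE\tau>0$. Truncated exit times from an interval show that it is finite. A change of variables gives
\begin{equation}\label{eq:scaling}
 \Psi_\lambda(T)=\lambda^{1-q/2}\,\Psi_1(h^{-1/\gamma}T_{h\cdot})\qquad\text{for }\lambda=h^{1+2/\gamma}.
\end{equation}
The \emph{cost} of a strategy $H$ on $[\sigma,\tau)$ is $\int_\sigma^\tau(T_t-H_t)^2\ud t$ plus $\lambda$ times the number of intervals into which its net divides $[\sigma,\tau)$.

\begin{lem}\label{lem:cell}
Let $T$ be a L\'evy process with respect to a filtration $(\gtn_t)$.
\begin{enumerate}
 \item[(a)] For bounded stopping times $\sigma\le\tau$, every $(\gtn_t)$-strategy has expected cost at least $\Psi_\lambda(T)\,\EE(\tau-\sigma)$ on $[\sigma,\tau)$.
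 \item[(b)] There is a strategy, adapted to $T$, whose expected cost on $[0,\sigma)$ is at most $\Psi_\lambda(T)\,\EE\sigma+3\lambda$ for every $(\gtn_t)$-stopping time $\sigma\le1$.
 \item[(c)] If $(T,T')$ is a L\'evy process, then $\Psi_\lambda(T+T')^{1/2}\le\Psi_\lambda(T)^{1/2}+\Psi_\lambda(T')^{1/2}$.
 \item[(d)] If $T^m\to T$ in law and these L\'evy processes have no Brownian part, then $\Psi_1(T^m)\to\Psi_1(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Psi=\Psi_\lambda(T)$.

(a) By summation over the net it suffices to show, for $\gtn_\sigma$-measurable $v$, that
\begin{equation}\label{eq:cycle}
 \lambda+\EE\Big[\int_\sigma^\tau(T_t-v)^2\ud t\,\Big|\,\gtn_\sigma\Big]\ge\Psi\,\EE[\tau-\sigma\,|\,\gtn_\sigma].
\end{equation}
Let $\bar T=T_{\sigma+\cdot}-T_\sigma$, and let $(F_t)$ be the conditional distribution function of $\tau-\sigma$ given $\gtn_\sigma$ and $\bar T$. The increments of $\bar T$ after $t$ are independent of $\gtn_{\sigma+t}$. So $F_t$ depends only on $\gtn_\sigma$ and on $\bar T$ up to time $t$. Given $\gtn_\sigma$, each $\tau_y=\inf\{t:F_t\ge y\}$ with $0<y<1$ is therefore a bounded stopping time of $\bar T$. Hence \eqref{eq:cycle} holds with $\sigma+\tau_y$ in place of $\tau$. Integrating over $y$ gives \eqref{eq:cycle}.

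(b) Take a pair $(\tau,v)$ whose ratio $\Psi'$ is close to $\Psi$. Apply it repeatedly to the increments of $T$, until the integer time $m$ is reached. By Wald's identity the expected cost on $[0,m)$ is at most $\Psi'(m+\|\tau\|_\infty)$. Adding the integers to the net costs at most $m\lambda$. So for large $m$ some interval $[k,k+1)$ has expected cost at most $\Psi+2\lambda$. Conditioning on the path up to time $k$, we find a strategy on $[0,1)$ with the same bound. Adding the point $\sigma$ costs at most $\lambda$, and by (a) the part $[\sigma,1)$ has expected cost at least $\Psi\,\EE(1-\sigma)$.

(c) Add the strategies on $[0,m)$ constructed in (b) for $T$ and $T'$, as in \eqref{eq:subadd}. Apply (a) to the sum, divide by $m$ and let $m\to\infty$.

(d) First let $T=0$. Take $v=0$ and let $\tau$ be the exit time of $T^m$ from $(-\varepsilon,\varepsilon)$, truncated at $1/\varepsilon$. This gives $\limsup_m\Psi_1(T^m)\le\varepsilon+\varepsilon^2$, so that $\Psi_1(T^m)\to0$.

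In general, choose $\delta>0$ such that $\pm\delta$ are not atoms of the L\'evy measure of $T$. Write $T^m=J^m+M^m$ and $T=J+M$, where $M^m$ and $M$ are the compensated sums of the jumps of size at most $\delta$. By \cite[Theorem 15.14]{K} we have $\EE(M_1^m)^2\to\EE M_1^2$, the drifts of $J^m$ converge to that of $J$, and the finite L\'evy measures of $J^m$ converge weakly to that of $J$. Add atoms at zero to give these measures equal mass, and couple the jump sizes by Skorokhod's representation. This realizes $(J^m,J)$ as L\'evy processes with $J^m-J\to0$ in law. By (c) and the first case, $\Psi_1(J^m)\to\Psi_1(J)$.

Deterministic times $\tau$ show that $\Psi_1(M)\le(2\EE M_1^2)^{1/2}$, and likewise for $M^m$. Use (c) again and let $\delta\to0$.
\end{proof}

\subsection{Strictly stable process}\label{sec:stable}

Stable generators are known to map certain weighted polynomials on an interval to polynomials \cite{D,EHR}. We derive the case that we need and use it as a verification function.

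\begin{lem}\label{lem:stable}
If $T$ is strictly stable of index $\gamma\in[1,2)$, then
\[
 \Psi_\lambda(T)=\inf_{x>0}\big(\cc(T)^2x^{-2/\gamma}+\lambda x\big)=k_\gamma\,\cc(T)^q\lambda^{1-q/2},
\]
where $k_\gamma=\inf_{x>0}(x^{-2/\gamma}+x)$.
\end{lem}

\begin{proof}
The second equality is a change of variables. By \eqref{eq:scaling} it suffices to prove the first for one value of $\lambda$. By Lemma \ref{lem:cell}(d) and the continuity of \eqref{eq:c} we may assume that $\Lambda>0$, $\gamma>1$ and $\gamma_\pm<1$. The L\'evy density of $T$ is then $k_\pm|x|^{-1-\gamma}$ for $\pm x>0$, where $k_\pm=\Lambda\Gamma(1+\gamma)\sin(\pi\gamma_\pm)/\pi$. Let $\mathcal L$ be the generator of $T$ and
\[
 w(x)=(1-x)_+^{1+\gamma_+}(1+x)_+^{1+\gamma_-}.
\]
The derivative $w'$ is H\"older continuous of order $\gamma_+\wedge\gamma_->\gamma-1$. So $\mathcal Lw$ is bounded and continuous, and Dynkin's formula holds for $w$ by mollification. Two integrations by parts give $\gamma(\gamma-1)\mathcal Lw=J''$ in the sense of distributions, where
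\[
 J(x)=k_+\int_x^\infty w(y)(y-x)^{1-\gamma}\ud y+k_-\int_{-\infty}^xw(y)(x-y)^{1-\gamma}\ud y .
\]

For $|x|<1$ let $\Phi(z)=(z-1)^{1+\gamma_+}(z+1)^{1+\gamma_-}(z-x)^{1-\gamma}$. The exponents add up to $3$, so $\Phi$ is holomorphic outside $[-1,1]$. For $|y|<1$ and $\pm(y-x)>0$,
\[
 \operatorname{Im}\Phi(y+i0)=-\sin(\pi\gamma_\pm)\,w(y)|y-x|^{1-\gamma}.
\]
Integrating around $[-1,1]$, we find that $J(x)/(\Lambda\Gamma(1+\gamma))$ is the coefficient of $z^{-1}$ in the Laurent series of $\Phi$. This is the coefficient of $\zeta^4$ in $(1-\zeta)^{1+\gamma_+}(1+\zeta)^{1+\gamma_-}(1-x\zeta)^{1-\gamma}$. Hence $\mathcal Lw(x)/(\Lambda\Gamma(1+\gamma))$ is the coefficient of $\zeta^2$ in $(1-\zeta)^{1+\gamma_+}(1+\zeta)^{1+\gamma_-}(1-x\zeta)^{-1-\gamma}$, which is
\[
 \tfrac12(1+\gamma)(2+\gamma)x^2-(1+\gamma)(\gamma_+-\gamma_-)x+\tfrac12\big((\gamma_+-\gamma_-)^2-2-\gamma\big).
\]
Put $B=\Lambda\Gamma(3+\gamma)/2$ and $\Psi^*=(1-x_0^2)/(1+\gamma)$. Completing the square shows that equality holds on $[-1,1]$ in
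\begin{equation}\label{eq:verif}
 \mathcal Lw(x)\le B\big((x-x_0)^2-\Psi^*\big).
\end{equation}
For $x>1$ the function $\mathcal Lw(x)=k_-\int w(y)(x-y)^{-1-\gamma}\ud y$ decreases, while the right hand side increases. The case $x<-1$ is symmetric. So \eqref{eq:verif} holds on $\RR$.

The maximum of $w$ is $w(-x_0)$. Let $\lambda=w(-x_0)/B$. Dynkin's formula for the process $x_0-v+T$ gives, for every pair $(\tau,v)$,
\[
 -B\lambda\le\EE w(x_0-v+T_\tau)-w(x_0-v)\le B\,\EE\int_0^\tau\big((T_t-v)^2-\Psi^*\big)\ud t .
\]
Both inequalities are equalities if $v=2x_0$ and $\tau$ is the exit time of $T-x_0$ from $(-1,1)$. This time is integrable and may be approximated by its truncations. Hence $\Psi_\lambda(T)=\Psi^*$.

Finally, at $x=\Lambda\Gamma(1+\gamma)(1+x_0)^{-\gamma_+}(1-x_0)^{-\gamma_-}$ we have
\[
 \cc(T)^2x^{-2/\gamma}=\frac{\gamma\Psi^*}{2+\gamma},\qquad\lambda x=\frac{2\Psi^*}{2+\gamma}.
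\]
So this $x$ is the critical point of the convex function in the lemma, and the minimum is $\Psi^*$.
\end{proof}

\begin{rmk}
The optimal position $v=2x_0$ is ahead of the process unless $T$ is symmetric. A Riemann sum corresponds to $v=0$. With this restriction the same argument gives a lower bound for the ratio which is larger by the factor $(w(-x_0)/w(x_0))^{1-q/2}$, and this factor exceeds $1$ if $x_0\neq0$.
\end{rmk}

\subsection{Proof of Theorem \ref{th:limit}}\label{sec:proof}

\begin{proof}[Proof of (a)]
Since $1/q=1/\gamma+1/2$, Lemma \ref{lem:der} gives
\[
 \EE(|g_t|+|d_t|)\le C(1-t)^{\eta-1/q}\|f(X_1)\|_2 .
\]
As $q<1$, Jensen's inequality yields $\EE\int_0^1(|g_t|+|d_t|)^q\ud t\le C\|f(X_1)\|_2^q$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $A(f)=(\EE\int_0^1\cc(g_tZ+d_t\iota)^q\ud t)^{1/q}$. In the first two steps we show that
\begin{equation}\label{eq:Klimit}
 \lim_{\lambda\to0}\lambda^{q/2-1}K_\lambda(\vartheta)=k_\gamma A(f)^q .
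\end{equation}

\emph{Step 1: $f\in C_b^\infty$.} In this step constants may depend on $f$. For $\delta\in(0,1)$ define the $\delta$-net by $\sigma_0=0$ and
\[
 \sigma_{i+1}=\inf\{t>\sigma_i:|X_t-X_{\sigma_i}|\ge\delta\}\wedge(\sigma_i+\delta)\wedge1 .
\]
By \eqref{eq:zoom} we have $\EE\sigma_1\ge c\delta^\gamma$. By Wald's identity the expected number of its intervals is $M(\delta)\le C\delta^{-\gamma}$.

Let $(g^i,b^i)$ be the value of $(\partial_xu-\rho u,\partial_tu)$ at $(\sigma_i,X_{\sigma_i})$, rounded to $\delta\mathbb Z^2$. These pairs take finitely many values. For $t\in[\sigma_i,\sigma_{i+1})$ put
\[
 \vartheta^\delta_t=S_{\sigma_i}^{-1}\big(g^i(X_t-X_{\sigma_i})+b^i(t-\sigma_i)\big).
\]
On this interval $e^{-\delta}\le S_t/S_{\sigma_i}\le e^\delta$. Moreover, $S_{\sigma_i}(\vartheta_t-\vartheta_t^\delta)$ is a function of $(t,X_t)$ whose gradient is at most $C\delta$ on the box $|t-\sigma_i|\le\delta$, $|x-X_{\sigma_i}|\le\delta$. Sampling $\vartheta-\vartheta^\delta$ along the union of the $\delta$-net and an $\varepsilon$-net gives
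\[
 K_\lambda(\vartheta-\vartheta^\delta)\le C\delta^2\varepsilon^2+\lambda\big(C\varepsilon^{-\gamma}+M(\delta)\big).
\]
Optimizing over $\varepsilon$ we obtain
\begin{equation}\label{eq:remainder}
 \limsup_{\lambda\to0}\lambda^{q/2-1}K_\lambda(\vartheta-\vartheta^\delta)\le C\delta^q .
\end{equation}

Next let $I_\lambda=\EE\sum_i(\sigma_{i+1}-\sigma_i)\Psi_\lambda(g^iX+b^i\iota)$, with $g^i$ and $b^i$ as fixed parameters in $\Psi_\lambda$. Apply Lemma \ref{lem:cell} on each $[\sigma_i,\sigma_{i+1})$, conditionally on $\sigma_i<1$ and on the value of $(g^i,b^i)$. Part (a), after the $\delta$-net has been added to a given strategy, and part (b) give
\begin{equation}\label{eq:sandwich}
 e^{-2\delta}I_\lambda-\lambda M(\delta)\le K_\lambda(\vartheta^\delta)\le e^{2\delta}\big(I_\lambda+3\lambda M(\delta)\big).
\end{equation}
For fixed $g,b\in\RR$, it follows from \eqref{eq:zoom}, \eqref{eq:scaling} and Lemmas \ref{lem:cell}(d) and \ref{lem:stable} that
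\[
 \lim_{\lambda\to0}\lambda^{q/2-1}\Psi_\lambda(gX+b\iota)=
 \begin{cases}k_\gamma\cc(gZ)^q,&\beta>1,\\ k_\gamma\cc\big(gZ+(b+b_0g)\iota\big)^q,&\beta\le1 .\end{cases}
\]
The right hand side is continuous in $(g,b)$. For $\beta\le1$ the backward equation for $u$ reads $(\partial_tu+b_0\partial_xu)(t,X_t)+\pv\int\Delta_t\,\ud\nu=0$, that is,
\[
 \big(\partial_tu+b_0(\partial_xu-\rho u)\big)(t,X_t)=d_t .
\]
On $[\sigma_i,\sigma_{i+1})$ the pair $(g^i,b^i)$ is within $C\delta$ of $(\partial_xu-\rho u,\partial_tu)(t,X_t)$. Therefore
\[
 \lim_{\delta\to0}\lim_{\lambda\to0}\lambda^{q/2-1}I_\lambda=k_\gamma A(f)^q .
\]
Together with \eqref{eq:subadd}, \eqref{eq:remainder} and \eqref{eq:sandwich} this proves \eqref{eq:Klimit}.

\emph{Step 2: general $f$.} By definition,
\begin{equation}\label{eq:Ka}
 K_\lambda(\vartheta)=\inf_{m\ge1}\big(a_m(f)^2/\kappa+\lambda m\big).
\end{equation}
Let $f_k\in C_b^\infty$ converge to $f$ in $L_2(\PP_{X_1})$, with integrands $\vartheta^k$. Theorem \ref{th:rate} and \eqref{eq:Ka} give
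\[
 \limsup_{\lambda\to0}\lambda^{q/2-1}K_\lambda(\vartheta-\vartheta^k)\le C\|(f-f_k)(X_1)\|_2^q .
\]
The function $(g,d)\mapsto\cc(gZ+d\iota)$, where $d=0$ if $\beta>1$, is continuous and homogeneous of degree one. So (a) and Vitali's theorem imply $A(f_k)\to A(f)$. Now \eqref{eq:Klimit} follows from \eqref{eq:subadd} and Step 1.

\emph{Step 3: from $K_\lambda$ to $a_n$.} Write $A=A(f)$. If $A=0$, take $\lambda=n^{-1-2/\gamma}$. By \eqref{eq:Klimit} and \eqref{eq:Ka} there is $m=o(n)$ with $a_m(f)^2=o(n^{-2/\gamma})$, and the claim follows by monotonicity.

If $A>0$, let $\lambda_x=\frac2\gamma A^2x^{-1-2/\gamma}$. Then \eqref{eq:Klimit} says that
\[
 K_{\lambda_x}(\vartheta)=\big(1+\tfrac2\gamma+o(1)\big)A^2x^{-2/\gamma}\qquad\text{as }x\to\infty .
\]
Hence
\[
 a_n(f)^2/\kappa\ge K_{\lambda_n}(\vartheta)-n\lambda_n=(1+o(1))A^2n^{-2/\gamma}.
\]
Let $m(x)$ attain the infimum in \eqref{eq:Ka} for $\lambda_x$ up to $o(x^{-2/\gamma})$. The lower bound shows that $m(x)\to\infty$ and that $y=m(x)/x$ satisfies
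\[
 (1+o(1))y^{-2/\gamma}+\tfrac2\gamma y\le1+\tfrac2\gamma+o(1).
\]
This forces $y\to1$, and so $a_{m(x)}(f)^2/\kappa=(1+o(1))A^2x^{-2/\gamma}$. For $x=(1-\varepsilon)n$ and large $n$ we have $a_n(f)\le a_{m(x)}(f)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of (c)]
The limit vanishes if and only if $(g,d)=0$, which defines a closed subspace by (a). To see that it is proper, consider $f(x)=e^{izx}$. Then $f_0=k(z)f$ with $k(z)=\kappa^{-1}\int(e^{izx}-1)j\,\ud\nu$. The function $k$ does not have compact support. Otherwise $j\nu$ would have, away from the origin, a density which is smooth on all of $\RR$. By the sign of $j$ this density would vanish at $0$, and $\nu$ would be finite. For $\beta\ge1$ we have $g_t=(iz-\rho)\varphi_t$. For $\beta<1$ we have $d_t=(\int(1-e^{izx})\ud\nu-\rho b_0)\varphi_t$, and the factor tends to infinity with $|z|$ by \ref{A1}. So for a suitable $z$ the real or the imaginary part of $f$ lies outside the subspace.

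Now let $\beta\ge1$ and $g=0$. For $t>0$ the variable $X_t$ has a continuous density $p_t$ by \eqref{eq:density}, and its support is $\RR$ by \cite[Theorem 24.10]{S}. As $\{p_{t/2}>0\}$ is open and dense, $p_t=p_{t/2}*p_{t/2}$ is strictly positive. Approximate $f$ by functions from $C_b^\infty$. By Lemma \ref{lem:der}(a), the corresponding $u(t,\cdot)$ and $\partial_xu(t,\cdot)$ converge locally in $L_1$. In the limit, $e^{-\rho x}u(t,x)$ has distributional derivative zero in $x$ for almost every $t$. So $\vartheta_t$ is deterministic and equals $\EE[S_t\vartheta_t]=\EE\varphi_t$, which does not depend on $t$. Conversely, if $\vartheta$ is constant, then $a_n(f)=0$.
\end{proof}

\begin{rmk}\label{rmk:VG}
Theorems \ref{th:rate} and \ref{th:limit} also hold, with $\gamma=1$ and $Z=0$, for the variance gamma process, where $\nu(\ud x)=c_0|x|^{-1}e^{-M_\pm|x|}\ud x$ for $\pm x>0$. Only the estimate $\int\EE|\Delta_t|\,\ud\nu\le C\omega/s$ in Lemma \ref{lem:der} needs a new proof.

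Let $c=c_0\wedge1$. The variable $X_s$ has an independent gamma summand of shape $cs\le 1$, whose density is decreasing. Hence $\|p_s(\cdot-x)-p_s\|_{L_1(\RR)}\le C|x|^{cs}$, and H\"older's inequality gives
\[
 |U(\cdot+x)-U|\le C(1\wedge|x|^{cs/3})W_x .
\]
Take $A_0=\{|x|>1\}$ and $A_k=\{2^{-k/s}<|x|\le2^{(1-k)/s}\}$, so that $\nu(A_k)\le C/s$. The proof of \eqref{eq:annulus} yields $\int_{A_k}\EE|\Delta_t|\,\ud\nu\le C2^{-ck/3}\omega/s$, which is summable in $k$.
\end{rmk}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
(a) Let $N_A=N((0,s]\times A)$. By H\"older's inequality,
\[
 W(z+x)^2\le\|1+N_A\|_3\;\EE\frac{f(z+X_s+x)^2}{1+N_A},
\]
and $\|1+N_A\|_3\le C(1+s\nu(A))$. Adding a point $(t,x)\in(0,s]\times A$ to $N$ increases $X_s$ by $x$ and $N_A$ by one. So Mecke's formula \cite[Theorem 4.1]{LP} gives
\[
 s\int_A\EE\frac{f(z+X_s+x)^2}{1+N_A}\,\nu(\ud x)=\EE\big[f(z+X_s)^2\one_{\{N_A\ge1\}}\big]\le P_s(f^2)(z).
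\]
Together with $W^2\le P_s(f^2)$ this proves (a).

(b) We first recall, following \cite{SSW}, why $X_s$ has a smooth density $p_s$ with
\begin{equation}\label{eq:density}
 \|p_s^{(k)}\|_{L_1(\RR)}\le C_kr^{-k},\qquad k=1,2,\ldots
\end{equation}
The variable $r^{-1}\iint_{(0,s]\times[-r,r]}x\,\ud\tilde N$ is an independent summand of $X_s/r$. Let $e^{-\chi}$ be its characteristic function. By \ref{A1} we have $|\chi'(z)|\le C|z|$, and $\operatorname{Re}\chi(z)\ge c|z|^\beta$ for $|z|\ge1$. So $z^ke^{-\chi(z)}$ and its derivative are bounded in $L_2(\RR)$, uniformly in $s$. Its inverse Fourier transform is therefore bounded in $L_1(\RR)$, which gives \eqref{eq:density}.

The next argument is due to Bobkov \cite{B}. Decompose the sets $\{p_{s/5}>y\}$, $y>0$, into intervals. This writes $p_{s/5}$ as a mixture of uniform densities, and the reciprocal of their length has mean $\frac12\|p_{s/5}'\|_{L_1(\RR)}\le C/r$. Hence $p_s=\int h\,\Pi(\ud h)$ for a probability measure $\Pi$, where each $h$ is a convolution of five uniform densities, and their lengths $\ell_1,\dots,\ell_5$ are independent under $\Pi$.

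By the Brunn-Minkowski inequality, $h^{1/4}$ is concave on its support, which has length $\sum_i\ell_i$. At a small distance $y$ from either end of the support, $h$ equals $y^4/(24\prod_i\ell_i)$. Therefore
\[
 \int\|(h^{1/4})'\|_{L_4(\RR)}^4\,\Pi(\ud h)\le\int\frac{\sum_i\ell_i}{24\prod_i\ell_i}\,\ud\Pi\le Cr^{-4}.
\]
Let $\hat W=(P_s|f|^{4/3})^{3/4}$, so that $|U|\le\hat W\le W$. Apply the inequality
\[
 |a-b|\le4|a^{1/4}-b^{1/4}|(a^{3/4}+b^{3/4})
\]
to $a=h(y-x)$ and $b=h(y)$. H\"older's inequality for $\ud y\otimes\Pi$ with the exponents $4$ and $4/3$ then gives
\[
 |U(z+x)-U(z)|\le C\frac{|x|}r\big(\hat W(z)+\hat W(z+x)\big).
\]
Since $\hat W$ is continuous, also $|U'|\le C\hat W/r$. This proves the first two bounds.

For the last one fix $z$ and $x\ne0$, let $\varepsilon=|x|/r$, and split $f$ at the level $M>0$. By \eqref{eq:density} with $k=2$, the part $f\one_{\{|f|\le M\}}$ contributes at most $C\varepsilon^2M$ to $|U(z+x)-U(z)-xU'(z)|$. On $\{|f|>M\}$ we have $|f|^{4/3}\le M^{-1/6}|f|^{3/2}$. So by the two bounds with $\hat W$, the other part contributes at most $C\varepsilon M^{-1/8}W_x(z)^{9/8}$. Letting $M\downarrow\varepsilon^{-8/9}W_x(z)$ completes the proof.
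\end{proof}

\end{document}
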